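\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{Question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Hm}{\mathcal H_{\pmb\mu}}
\newcommand{\Dw}{\mathcal D_\omega}

\begin{document}

\title[Dirichlet-type spaces and the complete Pick property]{Weighted Dirichlet-type spaces and the complete Pick property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each $(m-1)$-tuple of positive measures on the unit circle determines a weighted Dirichlet-type space on which the shift is an analytic $m$-isometry. We show that every such space is a complete Pick space in an equivalent norm. For $m=2$ this is a theorem of Shimorin. The result follows from a criterion for weighted Dirichlet spaces of any order, with weights that need be neither radial nor superharmonic. If the reproducing kernel grows along radii with an exponent less than one, then an equivalent normalized complete Pick kernel exists. Conversely, the existence of such a kernel forces growth with exponent at most one. As applications, we describe the invariant subspaces of all multiples of the shift as ranges of multipliers, and we characterize interpolating sequences.
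\end{abstract}

\maketitle

\section{Introduction}

Throughout this article, Hilbert spaces are complex and separable, $\D$ is the open unit disc and $\T$ is the unit circle. Area measure $dA$ on $\D$ and arc length $d\sigma$ on $\T$ are normalized to have mass one. We write $P(z,\zeta)$ for the Poisson kernel, and $P_\mu$ or $P[F]$ for the Poisson integral of a measure $\mu$ or a function $F$. For a bounded operator $T$, put
\[
\beta_j(T)=\sum_{i=0}^j(-1)^{j-i}\binom ji T^{*i}T^i .
\]
One calls $T$ an \emph{$m$-isometry} if $\beta_m(T)=0$, \emph{expansive} if $\beta_1(T)\geqslant0$, and \emph{analytic} if the ranges of its powers intersect in $\{0\}$. The theory of $m$-isometries goes back to Agler \cite{Agler} and to Agler and Stankus \cite{AS}.

Richter \cite{Richter} identified the cyclic analytic $2$-isometries with the shifts $M_z$ on the Dirichlet-type spaces $D(\mu)$. Olofsson \cite{Olofsson} removed the cyclicity assumption, and Rydhe \cite{Rydhe} represented cyclic $m$-isometries by means of distributions. For a tuple $\pmb\mu=(\mu_1,\ldots,\mu_{m-1})$ of finite positive Borel measures on $\T$, Ghara, Gupta and Reza \cite{GGR} studied the \emph{weighted Dirichlet-type space} $\Hm$. It consists of the holomorphic functions on $\D$ for which
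\[
\|f\|_{\pmb\mu}^2=\|f\|_{H^2}^2+\sum_{j=1}^{m-1}\frac1{j!(j-1)!}\int_\D|f^{(j)}|^2P_{\mu_j}(1-|z|^2)^{j-1}dA
\]
is finite. By \cite[Theorem 1.2]{GGR}, the shifts on these spaces are, up to unitary equivalence, exactly the analytic $m$-isometries $T$ with $\dim\ker T^*=1$ that satisfy
\begin{equation}\label{class}
\beta_r(T)\geqslant\sum_{i=1}^\infty L_T^{*i}\beta_{r+1}(T)L_T^i,\qquad r=1,\ldots,m-2,
\end{equation}
where $L_T=(T^*T)^{-1}T^*$.

The next problem, raised in \cite{GGR} in terms of wandering subspaces, is to understand the invariant subspaces of the model. Multipliers and invariant subspaces of $\Hm$ were studied further in \cite{GGR2}. Suciu \cite{Suciu} has recently proved the wandering subspace property for all restrictions of an analytic expansive $3$-isometry with finite dimensional cokernel. He also showed that it can fail when the cokernel is infinite dimensional, and Kujur \cite{Kujur} gave counterexamples of order four. For $m=2$ there is a second tool, which does not depend on the multiplicity and also governs interpolation and factorization. This is the complete Pick property. Our aim is to establish it for every $m$.

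By a \emph{kernel} on a disc we mean a positive semi-definite function $k(z,w)$ that is holomorphic in $z$. Its reproducing kernel Hilbert space is $\mathcal H(k)$, and $k\succeq\ell$ means that $k-\ell$ is a kernel. An equality $\mathcal H=\mathcal H(k)$ is an equality of sets, so that the two norms are equivalent by the closed graph theorem. A \emph{complete Pick kernel} will always be normalized at the origin. That is, it has the form
\[
k=\frac1{1-u},\qquad u\text{ a kernel on }\D,\quad u(z,z)<1,\quad u(z,0)=0 .
\]
Pick's interpolation theorem holds for the matrix valued multipliers of such a kernel; see \cite{AM}.

Agler proved that the Dirichlet space has a complete Pick kernel (see \cite{AM}). Shimorin \cite{Shimorin} proved this for every $D(\mu)$, and more generally for Dirichlet spaces with superharmonic weights. Aleman, Hartz, McCarthy and Richter \cite{AHMR3} obtained equivalent complete Pick norms for a large class of radially weighted Besov spaces. When $K^2\preceq CK$, a well-known geometric series argument also gives an equivalent kernel of Pick type, but this hypothesis forces $K$ to be bounded. These results do not cover $\Hm$. If $\mu_2\neq0$, then $\|z^n\|^2_{\pmb\mu}$ grows at least quadratically, which excludes superharmonic weights. Moreover, the weight is in general not radial, and the kernel may be unbounded. Our first theorem, proved in Section \ref{sec4}, needs no assumption on the measures.

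\begin{theorem}\label{main}
Let $m\geqslant2$ and let $\pmb\mu$ be an $(m-1)$-tuple of finite positive Borel measures on $\T$. Then $\Hm=\mathcal H(k)$ for a complete Pick kernel $k$. In particular, every analytic $m$-isometry $T$ that satisfies \eqref{class} and $\dim\ker T^*=1$ is similar to the shift on a complete Pick space.
\end{theorem}

A change of norm cannot be avoided. For $\pmb\mu=(0,\sigma)$ the kernel of $\|\cdot\|_{\pmb\mu}$ is $K=1+t+t^2/2+\cdots$, where $t=z\bar w$, and $1-1/K=t-t^2/2+\cdots$ is not a kernel.

Theorem \ref{main} comes from a much more general criterion. Put
\[
\delta(z)=1-|z|^2,\qquad d\tau=\delta^{-2}dA,\qquad \varrho(z,w)=\frac{\delta(z)\delta(w)}{|1-z\bar w|^2}.
\]
We call a continuous function $\omega:\D\to(0,\infty)$ \emph{tempered} if, for some $C$ and some $\gamma\geqslant0$,
\begin{equation}\label{temp}
\omega(z)\leqslant C\varrho(z,w)^{-\gamma}\omega(w),\qquad z,w\in\D .
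\end{equation}
Fix an integer $N>1+\gamma/2$. Let $\Dw$ be the space of holomorphic functions on $\D$ with
\[
\|f\|_\omega^2=\sum_{j<N}|f^{(j)}(0)|^2+\int_\D|f^{(N)}|^2\delta^{2N}\omega\,d\tau<\infty ,
\]
and let $K_\omega$ be its kernel. The weights $\omega=1$ and $\omega=\delta$ give the Dirichlet space and the Hardy space. Consider the growth condition
\begin{equation}\label{growth}
K_\omega(r\zeta,r\zeta)\leqslant C\Big(\frac{1-s}{1-r}\Big)^{\alpha}K_\omega(s\zeta,s\zeta),\qquad 0\leqslant s\leqslant r<1,\ \zeta\in\T .
\end{equation}
It can be read off from $\omega$; see Proposition \ref{diag}. In Section \ref{sec3} we show that, apart from the borderline exponent, this condition decides the complete Pick property.

\begin{theorem}\label{criterion}
Let $\omega$ be a tempered weight.
\begin{itemize}
\item[\rm(i)] If \eqref{growth} holds for some $\alpha<1$, then $\Dw=\mathcal H(k)$ for a complete Pick kernel $k=1/(1-u)$. One can arrange that $u(z,w)=\sum_jb_j(z)\overline{b_j(w)}$, with each $b_j$ holomorphic on a neighbourhood of $\overline\D$.
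\item[\rm(ii)] If $\Dw=\mathcal H(k)$ for a complete Pick kernel $k$, then \eqref{growth} holds with $\alpha=1$.
\end{itemize}
\end{theorem}

Both outcomes occur at $\alpha=1$; see Remark \ref{sharp}.

The proof is guided by the Dirichlet spaces of trees \cite{ARSW,Rochberg}. There the kernel is an increasing function of the last common ancestor of two vertices, and hence so is $1-1/K$. On the disc this exact structure is missing. We therefore build $u$ one dyadic scale at a time. Each increment has two parts. The first depends on the kernel constructed so far and makes the space large enough. The second comes from an outer function and gives $1-u$ exactly prescribed values on $\T$, which keeps the space from becoming too large.

In Section \ref{sec5} we combine Theorem \ref{criterion} with the general theory of complete Pick spaces.

\begin{theorem}\label{cons}
Suppose that $\mu_j\neq0$ for some $j\geqslant2$, and let $K$ be the kernel of $\Hm$ in the norm $\|\cdot\|_{\pmb\mu}$.
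\begin{itemize}
\item[\rm(i)] For every Hilbert space $\mathcal E$, each closed $M_z$-invariant subspace of $\Hm\otimes\mathcal E$ is the range of a multiplier from $\Hm\otimes\ell^2$ into $\Hm\otimes\mathcal E$.
\item[\rm(ii)] Each $f\in\Hm$ is a quotient of two multipliers, with denominator cyclic for $M_z$.
\item[\rm(iii)] There is a constant $C$, depending only on $\pmb\mu$, with the following property. If finitely many points $z_i\in\D$ and square matrices $W_i$ satisfy $\big[(I-W_iW_j^*)K(z_i,z_j)\big]\geqslant0$, then some matrix multiplier $\Theta$ of norm at most $C$ satisfies $\Theta(z_i)=W_i$ for all $i$.
\item[\rm(iv)] A sequence $(z_i)$ in $\D$ is interpolating for the multiplier algebra if and only if
\[
\sup_{\|f\|_{\pmb\mu}\leqslant1}\sum_i\frac{|f(z_i)|^2}{K(z_i,z_i)}<\infty
\quad\text{and}\quad
\sup_{i\neq j}\frac{|K(z_i,z_j)|^2}{K(z_i,z_i)K(z_j,z_j)}<1 .
\]
\end{itemize}
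\end{theorem}

We treat scalar measures only. We also do not claim that $M_z$ remains an $m$-isometry in the new norm.

\section{Properties of tempered weights}\label{sec2}

In this section and the next, $\omega$ is a fixed tempered weight. We set $\kappa=6\gamma$ and fix an integer $p\geqslant2\kappa+4N$. Constants implied by $\lesssim$ and $\asymp$ may depend on $\omega$, $N$ and $p$, but never on the index $n$ or on the points involved.

Write $z^*=z/|z|$, with $0^*=1$. For $n\geqslant0$ and $\xi\in\T$, put
\begin{gather*}
r_n=1-2^{-n},\qquad \Lambda_n=\{\lambda:2^{-n-1}<1-|\lambda|\leqslant2^{-n}\},\\
E_n(z,\xi)=1+2^n|z-\xi|,\qquad a_n(\xi)=1/\omega(r_n\xi).
\end{gather*}
The sets $\Lambda_n$ partition $\D$. The image of $\tau|_{\Lambda_n}$ under $\lambda\mapsto\lambda^*$ is comparable to $2^n\sigma$.

Suppose that $2^{-n-1}\leqslant1-t\leqslant2^{-n}$ and $|z|\leqslant1+2^{-n-2}$. Then $|1-t\bar\xi z|$ is at least $2^{-n-2}$, and it differs from $|z-\xi|$ by at most $2^{1-n}$. Hence
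\begin{equation}\label{basic}
|1-t\bar\xi z|\asymp2^{-n}E_n(z,\xi).
\end{equation}

We say that a sequence $(F_n)$ of positive continuous functions on $\T$ is \emph{regular with exponent $b$} if $F_n(\zeta)\lesssim E_n(\zeta,\xi)^bF_n(\xi)$ for all $\zeta,\xi\in\T$. By \eqref{temp} and \eqref{basic}, the sequence $(a_n)$ is regular with exponent $2\gamma$, and
\begin{equation}\label{an}
a_{n+1}\asymp a_n,\qquad a_n\lesssim2^{\gamma(n-l)}a_l\quad(n\geqslant l),\qquad \frac1{\omega(\lambda)}\asymp a_n(\lambda^*)\quad(\lambda\in\Lambda_n).
\end{equation}
Also $1/\omega$ and $\omega$ are both $\lesssim\delta^{-\gamma}$.

\begin{lemma}\label{regular}
Let $(F_n)$ be regular with exponent $\kappa$, and let $\xi\in\T$ and $|z|\leqslant2$. Then
\begin{itemize}
\item[\rm(i)] $E_n(z,\xi)^{-\kappa}\lesssim F_n(z^*)/F_n(\xi)\lesssim E_n(z,\xi)^\kappa$;
\item[\rm(ii)] $\int_{\Lambda_n}F_n(\lambda^*)E_n(z,\lambda^*)^{-p}d\tau(\lambda)\lesssim F_n(z^*)$;
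\item[\rm(iii)] $\big|P[\log F_n](z)-\log F_n(\xi)\big|\leqslant C+\kappa\log E_n(z,\xi)$ for $z\in\D$, where $C$ is independent of $n,z,\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $z^*$ is a point of $\T$ nearest to $z$, we have $E_n(z^*,\xi)\leqslant2E_n(z,\xi)$. This gives (i). As $p\geqslant\kappa+2$, the integral in (ii) is
\[
\lesssim F_n(z^*)\,2^n\int_\T E_n(z^*,\xi)^{-2}d\sigma(\xi)\lesssim F_n(z^*).
\]
For (iii), note that $|\log F_n(\zeta)-\log F_n(\xi)|\leqslant C+\kappa\log E_n(\zeta,\xi)$ on $\T$. By \eqref{basic}, $\log E_n(\cdot,\xi)$ is within a uniformly bounded distance, on $\overline\D$, of the harmonic function $\log(2^n|1-r_n\bar\xi z|)$. Now take Poisson integrals.
\end{proof}

Our building blocks are the functions
\[
\psi_\lambda(z)=\delta(\lambda)^p\big((1-\bar\lambda z)^{-p}-1\big),\qquad\lambda\in\D .
\]
They vanish at the origin. For $\lambda\in\Lambda_n$, \eqref{basic} gives
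\begin{equation}\label{atom}
|\psi_\lambda(z)|\lesssim E_n(z,\lambda^*)^{-p},\qquad|z|\leqslant1+2^{-n-2}.
\end{equation}
It also gives an index $n_0$ such that
\begin{equation}\label{atomlow}
|\psi_\lambda(z)|\gtrsim1\qquad\text{if }n\geqslant n_0,\ |z|\leqslant1\text{ and }E_n(z,\lambda^*)\leqslant3 .
\end{equation}
Define the kernel
\[
k^\circ(z,w)=1+\int_\D\psi_\lambda(z)\overline{\psi_\lambda(w)}\,\frac{d\tau(\lambda)}{\omega(\lambda)} .
\]
The integral converges locally uniformly, because $\int_\D\delta^{2p-\gamma}d\tau<\infty$. The next two lemmas are versions of the familiar atomic decomposition of Besov spaces.

\begin{lemma}\label{lower}
We have $\Dw\subseteq\mathcal H(k^\circ)$.
\end{lemma}

\begin{proof}
The space $\mathcal H(k^\circ)$ contains the constants. It also contains every function
\[
F(z)=\int_\D\varphi(\lambda)\psi_\lambda(z)\,d\tau(\lambda),\qquad\varphi\in L^2(\omega\,d\tau).
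\]
The choice $\varphi(\lambda)=\lambda^j\chi_{\Lambda_0}(\lambda)$, $j\geqslant1$, produces a nonzero multiple of $z^j$. So $\mathcal H(k^\circ)$ contains the polynomials, as does $\Dw$.

Let $f\in\Dw$. After subtracting a polynomial, we may assume that $f^{(N)}$ vanishes to order $N$ at $0$. Then $\varphi(\lambda)=\delta(\lambda)^Nf^{(N)}(\lambda)/\bar\lambda^N$ belongs to $L^2(\omega\,d\tau)$, and
\[
F^{(N)}(z)=p(p+1)\cdots(p+N-1)\int_\D\frac{f^{(N)}(\lambda)\,\delta(\lambda)^{p+N-2}}{(1-\bar\lambda z)^{p+N}}\,dA(\lambda).
\]
By the Cauchy--Schwarz inequality, $f^{(N)}\in L^1(\delta^{p+N-2}dA)$. The reproducing formula for weighted Bergman spaces \cite[Chapter 1]{HKZ} now shows that $F^{(N)}$ is a fixed nonzero multiple of $f^{(N)}$. Thus $f\in\mathcal H(k^\circ)$.
\end{proof}

\begin{lemma}\label{upper}
Let $0<\eta\leqslant1/4$. For $\lambda\in\Lambda_n$, let $\Gamma_\lambda$ be a kernel on the disc $|z|<1+\eta2^{-n}$ that depends measurably on $\lambda$ and satisfies, on that disc,
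\[
\Gamma_\lambda(z,z)\lesssim\omega(\lambda)^{-1}E_n(z,\lambda^*)^{-4N}.
\]
Then $k=1+\int_\D\Gamma_\lambda\,d\tau(\lambda)$ converges locally uniformly on $\D\times\D$, and $\mathcal H(k)\subseteq\Dw$.
\end{lemma}

\begin{proof}
For $z$ in a compact subset of $\D$ we have $\Gamma_\lambda(z,z)=O(\delta(\lambda)^{4N-\gamma})$. This proves the convergence.

Combine $|\Gamma_\lambda(z,w)|^2\leqslant\Gamma_\lambda(z,z)\Gamma_\lambda(w,w)$ with Cauchy's estimates on discs of radius $\eta2^{-n-1}$. For $z,w\in\D$ we obtain
\[
|\partial_z^N\bar\partial_w^N\Gamma_\lambda(z,w)|\lesssim\omega(\lambda)^{-1}\,2^{2nN}E_n(z,\lambda^*)^{-2N}E_n(w,\lambda^*)^{-2N}.
\]
By \eqref{basic}, $\delta(z)2^nE_n(z,\lambda^*)^{-2}\asymp\varrho(z,\lambda)$. Put
\[
\mathcal G(z,w)=\delta(z)^N\delta(w)^N\sqrt{\omega(z)\omega(w)}\;\partial_z^N\bar\partial_w^Nk(z,w).
\]
Then \eqref{temp} gives
\[
|\mathcal G(z,w)|\lesssim\int_\D\varrho(z,\lambda)^t\varrho(w,\lambda)^t\,d\tau(\lambda),\qquad t=N-\gamma/2>1 .
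\]
Since $\tau$ is M\"obius invariant, $\int_\D\varrho(z,\lambda)^td\tau(\lambda)=1/(t-1)$ for every $z$. By Schur's test, $\mathcal G$ defines a bounded operator on $L^2(\tau)$.

Let $\varphi$ be bounded and measurable with compact support in $\D$. The functional $f\mapsto\int_\D\delta^N\sqrt\omega f^{(N)}\varphi\,d\tau$ on $\mathcal H(k)$ has squared norm
\[
\iint\mathcal G(z,w)\varphi(z)\overline{\varphi(w)}\,d\tau(z)\,d\tau(w)\lesssim\|\varphi\|_{L^2(\tau)}^2 .
\]
By duality, $\delta^N\sqrt\omega f^{(N)}\in L^2(\tau)$ for every $f\in\mathcal H(k)$.
\end{proof}

\begin{prop}\label{diag}
We have $\Dw=\mathcal H(k^\circ)$. If $z=r\zeta\in\Lambda_l$, where $r=|z|$ and $\zeta\in\T$, then
\[
K_\omega(z,z)\asymp\sum_{n\leqslant l}a_n(\zeta)\asymp1+\int_0^r\frac{dt}{(1-t)\,\omega(t\zeta)} .
\]
\end{prop}

\begin{proof}
The first assertion follows from Lemmas \ref{lower} and \ref{upper} and \eqref{atom}. In particular, $K_\omega(z,z)\asymp k^\circ(z,z)$.

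Let $I_n=\int_{\Lambda_n}|\psi_\lambda(z)|^2\omega(\lambda)^{-1}d\tau(\lambda)$. Lemma \ref{regular}(ii) gives $I_n\lesssim a_n(\zeta)$ for every $n$. For $n>l$ we have $E_n(z,\lambda^*)\geqslant2^{n-l-1}$, and therefore
\[
I_n\lesssim2^{-p(n-l)}a_n(\zeta)\lesssim2^{-(p-\gamma)(n-l)}a_l(\zeta).
\]
For $n_0\leqslant n\leqslant l$, restrict the integral to $|\lambda^*-\zeta|\leqslant2^{-n}$ and use \eqref{atomlow}. This gives $I_n\gtrsim a_n(\zeta)$. Since $a_n\asymp1$ for $n\leqslant n_0$, the first comparison follows. The second follows from \eqref{an}.
\end{proof}

\section{Construction of a complete Pick kernel}\label{sec3}

Until the end of the proof of Theorem \ref{criterion}(i), we assume that \eqref{growth} holds for some $\alpha<1$. We first choose the values that the partial sums of $u$ will take on the circle.

\begin{lemma}\label{profile}
There exist $c\in(0,1/4]$ and continuous functions $1=\Psi_0<\Psi_1<\cdots$ on $\T$ with the following properties, in which
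\[
d_n=\frac1{\Psi_n}-\frac1{\Psi_{n+1}},\qquad R_n=1+c2^{-n},\qquad\mathbb A_n=\{z:1/R_n<|z|<R_n\}.
\]
\begin{itemize}
\item[\rm(i)] $\Psi_{n+1}\asymp\Psi_n$ and $d_n\asymp a_n/\Psi_n^2$. The sequences $(\Psi_n)$ and $(d_n)$ are regular with exponent $\kappa$.
\item[\rm(ii)] $d_n$ extends holomorphically to $\mathbb A_n$, and $|d_n(z)|\leqslant6d_n(z^*)$ there.
\item[\rm(iii)] $\sum_{j<n}2^jd_j\lesssim2^n/\Psi_n$ on $\T$.
\end{itemize}
\end{lemma}

\begin{proof}
On the annulus where $|z|$ and $1/|z|$ are less than $1+2^{-n-2}$, define the holomorphic function
\[
A_n(z)=2^n\int_\T a_n(\xi)\left(\frac{4^{-n}}{(1-r_n\bar\xi z)(1-r_n\xi/z)}\right)^pd\sigma(\xi).
\]
By \eqref{basic}, the fraction has modulus $\asymp E_n(z^*,\xi)^{-2}$, and it is positive for $z\in\T$. Hence $|A_n(z)|\lesssim a_n(z^*)$ on the annulus, and $A_n\asymp a_n$ on $\T$. By Cauchy's estimate, we can choose $c$, independently of $n$, so that
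\begin{equation}\label{An}
|A_n(z)-A_n(z^*)|\leqslant\tfrac12A_n(z^*),\qquad z\in\mathbb A_n .
\end{equation}
Set $\Psi_n=1+\sum_{j<n}A_j$, so that $d_n=A_n/(\Psi_n\Psi_{n+1})$.

Since $E_j\leqslant E_n$ for $j\leqslant n$, the sequence $(\Psi_n)$ is regular with exponent $2\gamma$. Together with \eqref{an}, this proves (i). The annuli $\mathbb A_n$ decrease, so \eqref{An} holds on $\mathbb A_n$ also for $\Psi_n$ and $\Psi_{n+1}$ in place of $A_n$. This proves (ii).

By Proposition \ref{diag}, $\Psi_n(\xi)\asymp K_\omega(r_n\xi,r_n\xi)$. So \eqref{growth} gives $\Psi_n\lesssim2^{\alpha(n-j)}\Psi_j$ for $j\leqslant n$. Consequently,
\[
\sum_{j<n}2^jd_j\leqslant\sum_{j<n}\frac{2^j}{\Psi_j}\lesssim\frac{2^n}{\Psi_n}\sum_{j<n}2^{-(1-\alpha)(n-j)}\lesssim\frac{2^n}{\Psi_n}.\qedhere
\]
\end{proof}

The last line is the only place where $\alpha<1$ is used.

\begin{lemma}\label{outer}
Let $G$ be holomorphic on $\mathbb A_n$. Suppose that $d_n/2\leqslant G\leqslant d_n$ on $\T$ and that $|G(z)|\leqslant7d_n(z^*)$ on $\mathbb A_n$. Then there is a holomorphic function $g$ on $R_n\D$ such that $|g|^2=G$ on $\T$ and
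\[
|g(z)|^2\lesssim d_n(\xi)E_n(z,\xi)^\kappa,\qquad z\in R_n\D,\ \xi\in\T .
\]
The implied constant does not depend on $G$.
\end{lemma}

\begin{proof}
Let $g$ be an outer function with $|g|^2=G$ on $\T$. As $\log G$ is smooth, $g$ is continuous and zero-free on $\overline\D$. We have $|\log G-\log d_n|\leqslant\log2$ on $\T$. Lemma \ref{regular}(iii) therefore gives the desired estimate on $\overline\D$. It also gives $|g(z)|^2\gtrsim d_n(z^*)$ for $1/R_n<|z|\leqslant1$.

The formula $g(z)=G(z)/\overline{g(1/\bar z)}$ is valid on $\T$, and it continues $g$ holomorphically to $1\leqslant|z|<R_n$. In this region $|g(z)|^2\lesssim d_n(z^*)$, and Lemma \ref{regular}(i) completes the proof.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{induction}
There exist $\varepsilon>0$, $B\geqslant1$ and, for each $n\geqslant0$ and $\lambda\in\Lambda_n$, a kernel $V_\lambda$ on $R_n\D$, depending measurably on $\lambda$, such that $V_\lambda(z,0)=0$ and the following statements hold. Put
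\begin{gather*}
v_n=\int_{\Lambda_n}V_\lambda\,d\tau(\lambda),\qquad u_n=\sum_{j<n}v_j,\\
h_\lambda(z)=\Psi_n(\lambda^*)\big(1-u_n(z,\lambda^*)\big)^2\psi_\lambda(z),\qquad\lambda\in\Lambda_n .
\end{gather*}
Then, for $\xi\in\T$, $\lambda\in\Lambda_n$ and $z,w\in R_n\D$,
\begin{itemize}
\item[\rm(a)] $v_n(\xi,\xi)=d_n(\xi)$, so that $1-u_n(\xi,\xi)=1/\Psi_n(\xi)$;
\item[\rm(b)] $V_\lambda(z,z)\leqslant B\,d_n(\lambda^*)E_n(z,\lambda^*)^{-p}$;
\item[\rm(c)] $V_\lambda(z,w)\succeq\varepsilon\,\omega(\lambda)^{-1}h_\lambda(z)\overline{h_\lambda(w)}$;
\item[\rm(d)] $\displaystyle|u_n(z,w)-u_n(\xi,\xi)|\lesssim B\,\frac{2^n(|z-\xi|+|w-\xi|)}{\Psi_n(\xi)}\big(E_n(z,\xi)E_n(w,\xi)\big)^{\kappa/2}$.
\end{itemize}
\end{prop}

\begin{proof}
In this proof no implied constant depends on $B$ or $\varepsilon$.

By rotation invariance, the positive number $t_n=\int_{\Lambda_n}|\psi_\lambda(\xi)|^2d\tau(\lambda)$ does not depend on $\xi\in\T$. By \eqref{atomlow}, $t_n\gtrsim1$. In view of \eqref{atom}, there is thus a constant $C_0$ such that every function $g$ supplied by Lemma \ref{outer} satisfies
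\begin{equation}\label{C0}
t_n^{-1}|g(z)\psi_\lambda(z)|^2\leqslant C_0\,d_n(\lambda^*)E_n(z,\lambda^*)^{-p},\qquad\lambda\in\Lambda_n,\ z\in R_n\D .
\end{equation}
We take $B=C_0+1$. The number $\varepsilon$ is chosen in Step 2, independently of $n$. Suppose that $V_\lambda$ has been defined on $\Lambda_j$ for all $j<n$, and that (a) and (b) hold for these indices. For $n=0$ this assumption is empty and $u_0=0$.

\smallskip
\emph{Step 1: proof of} (d). Let $j<n$. By (b) and Lemma \ref{regular},
\[
v_j(z,z)\lesssim Bd_j(z^*)\lesssim Bd_j(\xi)E_j(z,\xi)^\kappa,\qquad z\in R_j\D .
\]
The Cauchy--Schwarz inequality gives the corresponding bound for $|v_j(z,w)|$. Since $R_j-R_n\geqslant c2^{-j-1}$, Cauchy's estimates yield
\[
|\partial_zv_j(z,w)|+|\bar\partial_wv_j(z,w)|\lesssim B\,2^jd_j(\xi)\big(E_j(z,\xi)E_j(w,\xi)\big)^{\kappa/2}
\]
for $z,w\in R_n\D$. Integrate along the segment from $(\xi,\xi)$ to $(z,w)$ and use $E_j\leqslant E_n$. Summing over $j<n$ with the help of Lemma \ref{profile}(iii), we obtain (d).

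\smallskip
\emph{Step 2: the first part of the increment.} The induction hypothesis gives $1-u_n(\xi,\xi)=1/\Psi_n(\xi)$. So (d), with $w=\xi$, implies
\[
|1-u_n(z,\xi)|\lesssim B\,\Psi_n(\xi)^{-1}E_n(z,\xi)^{1+\kappa/2}.
\]
Using \eqref{an}, \eqref{atom} and Lemma \ref{profile}(i), we find for $\lambda\in\Lambda_n$ that
\[
\frac{|h_\lambda(z)|^2}{\omega(\lambda)}\lesssim B^4\frac{a_n(\lambda^*)}{\Psi_n(\lambda^*)^2}E_n(z,\lambda^*)^{4+2\kappa-2p}\lesssim B^4d_n(\lambda^*)E_n(z,\lambda^*)^{-p}.
\]
Define
\[
v_n'(z,w)=\varepsilon\int_{\Lambda_n}h_\lambda(z)\overline{h_\lambda(w)}\,\frac{d\tau(\lambda)}{\omega(\lambda)} .
\]
Lemma \ref{regular}(ii) gives $v_n'(z,z)\lesssim\varepsilon B^4d_n(z^*)$. The implied constants do not depend on $n$ or $\varepsilon$. We may therefore fix $\varepsilon$, once and for all, so small that on $R_n\D$
\begin{equation}\label{small}
\frac{\varepsilon|h_\lambda(z)|^2}{\omega(\lambda)}\leqslant d_n(\lambda^*)E_n(z,\lambda^*)^{-p},\qquad v_n'(z,z)\leqslant\tfrac12d_n(z^*).
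\end{equation}

\smallskip
\emph{Step 3: the second part of the increment.} The function
\[
G(z)=d_n(z)-v_n'(z,1/\bar z)
\]
is holomorphic on $\mathbb A_n$. Since $(1/\bar z)^*=z^*$, \eqref{small} gives $|v_n'(z,1/\bar z)|\leqslant\frac12d_n(z^*)$. Together with Lemma \ref{profile}(ii), this shows that $G$ satisfies the hypotheses of Lemma \ref{outer}. Let $g_n$ be the resulting function, and put
\[
V_\lambda(z,w)=\frac\varepsilon{\omega(\lambda)}h_\lambda(z)\overline{h_\lambda(w)}+\frac1{t_n}\,g_n(z)\psi_\lambda(z)\overline{g_n(w)\psi_\lambda(w)},\qquad\lambda\in\Lambda_n .
\]
Then $V_\lambda(z,0)=0$ and (c) holds. On the circle,
\[
v_n(\xi,\xi)=v_n'(\xi,\xi)+|g_n(\xi)|^2=d_n(\xi),
\]
which is (a). Finally, \eqref{C0} and \eqref{small} give (b) with the same constant $B=C_0+1$. This completes the induction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{criterion}}]
(i) We keep the notation of Proposition \ref{induction}, with $B$ and $\varepsilon$ now fixed.

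The function $1-u_n(z,z)$ is superharmonic on $\D$ and continuous on $\overline\D$, with boundary values $1/\Psi_n$. By Jensen's inequality and Lemma \ref{regular}(iii),
\[
1-u_n(z,z)\geqslant\exp\big(-P[\log\Psi_n](z)\big)\gtrsim\Psi_n(\xi)^{-1}E_n(z,\xi)^{-\kappa}
\]
for $z\in\D$ and $\xi\in\T$. Next, apply (d) with $w=z$ and $\xi=z^*$. It provides $\eta\in(0,c/2]$, independent of $n$, such that
\[
1-u_n(z,z)\geqslant\frac1{2\Psi_n(z^*)},\qquad1\leqslant|z|<1+2\eta2^{-n}.
\]
Hence $k_n=1/(1-u_n)=\sum_{i\geqslant0}u_n^i$ is a kernel on the disc $|z|<1+2\eta2^{-n}$. On that disc,
\begin{equation}\label{kn}
k_n(z,z)\lesssim\Psi_n(\xi)E_n(z,\xi)^\kappa,\qquad\xi\in\T .
\end{equation}

For $\lambda\in\Lambda_n$, put $\Gamma_\lambda=k_nk_{n+1}V_\lambda$. By the Schur product theorem this is a kernel on $|z|<1+\eta2^{-n}$. We have $k_0=1$ and
\begin{equation}\label{tele}
k_{n+1}-k_n=k_nk_{n+1}v_n=\int_{\Lambda_n}\Gamma_\lambda\,d\tau(\lambda).
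\end{equation}
By \eqref{kn}, (b) and Lemma \ref{profile}(i),
\[
\Gamma_\lambda(z,z)\lesssim\Psi_n(\lambda^*)^2d_n(\lambda^*)E_n(z,\lambda^*)^{2\kappa-p}\lesssim\omega(\lambda)^{-1}E_n(z,\lambda^*)^{-4N}.
\]
Lemma \ref{upper} now shows that $k_n$ converges locally uniformly on $\D\times\D$ to the kernel $k=1+\int_\D\Gamma_\lambda\,d\tau$, and that
\[
\mathcal H(k)\subseteq\Dw .
\]
It follows that $u=\sum_nv_n$ converges, that $u(z,z)=1-1/k(z,z)<1$, and that $k=1/(1-u)$. Since $u(z,0)=0$, $k$ is a complete Pick kernel. Expanding each $v_n$ in an orthonormal basis of its space of functions on $R_n\D$ gives the functions $b_j$.

It remains to prove the opposite inclusion. Let $\lambda\in\Lambda_n$ and $\xi=\lambda^*$. By \eqref{tele} and the equality $k_n(\xi,\xi)=\Psi_n(\xi)$,
\[
k_{n+1}(z,w)\succeq k_n(z,w)\succeq\frac{k_n(z,\xi)\overline{k_n(w,\xi)}}{\Psi_n(\xi)} .
\]
The function $h_\lambda$ was chosen so that $k_n(z,\xi)^2h_\lambda(z)/\Psi_n(\xi)=\psi_\lambda(z)$. Thus (c) and the Schur product theorem give
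\[
\Gamma_\lambda(z,w)\succeq\frac\varepsilon{\omega(\lambda)}\,\psi_\lambda(z)\overline{\psi_\lambda(w)} .
\]
Integrating, we get $k-1\succeq\varepsilon(k^\circ-1)$. By Lemma \ref{lower}, $\Dw\subseteq\mathcal H(k^\circ)\subseteq\mathcal H(k)$.

\smallskip
(ii) Write $k(z,w)=1/(1-\langle b(z),b(w)\rangle)$, where $b$ maps $\D$ into the open unit ball of $\ell^2$. Fix $z$ with $b(z)\neq0$. The function
\[
w\mapsto1-\operatorname{Re}\,\langle b(w),b(z)\rangle/\|b(z)\|
\]
is positive and harmonic, and it majorizes $1-\|b(w)\|$. Harnack's inequality gives $1-\|b(w)\|\leqslant4\varrho(z,w)^{-1}(1-\|b(z)\|)$. Hence
\[
k(z,z)\leqslant8\varrho(z,w)^{-1}k(w,w),
\]
and this is trivially true when $b(z)=0$. For $s\leqslant r$ we have $\varrho(r\zeta,s\zeta)\geqslant(1-r)/(4(1-s))$. Since $K_\omega(z,z)\asymp k(z,z)$, condition \eqref{growth} holds with $\alpha=1$.
\end{proof}

\begin{rem}\label{sharp}
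The Hardy space shows that $\alpha<1$ is not necessary. On the other hand, $\alpha=1$ is not sufficient. Take $\omega(z)=1/P(z,1)$, which is tempered by Harnack's inequality. Proposition \ref{diag} gives $K_\omega(z,z)\asymp|1-z|^{-1}$, so \eqref{growth} holds with $\alpha=1$. Suppose that $\Dw=\mathcal H(k)$ for a complete Pick kernel $k$. Then $1/k(z,z)$ is a superharmonic function comparable to $|1-z|$, and the minimum principle gives
\[
1-r\gtrsim\int_\T P(r,\zeta)|1-\zeta|\,d\sigma(\zeta)\asymp(1-r)\log\frac e{1-r}.
\]
This fails as $r\to1$.
\end{rem}

We do not know whether this is the only obstruction at the borderline.

\begin{Question}
Let $\omega$ be tempered, and suppose that $1/K_\omega(z,z)$ is comparable to a superharmonic function. Is $\Dw=\mathcal H(k)$ for some complete Pick kernel $k$?
\end{Question}

\section{Weighted Dirichlet-type spaces and analytic $m$-isometries}\label{sec4}

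To apply Theorem \ref{criterion}, we have to express all the weighted Dirichlet integrals in $\|f\|_{\pmb\mu}$ through a single derivative. We use the following Littlewood--Paley type lemma.

\begin{lemma}\label{LP}
Let $\nu$ be a finite positive Borel measure on $\T$, let $s\geqslant0$, and let $g$ be holomorphic on $\D$. Then
\[
\int_\D|g|^2P_\nu\,\delta^s\,dA<\infty\quad\Longleftrightarrow\quad\int_\D|g'|^2P_\nu\,\delta^{s+2}\,dA<\infty .
\]
\end{lemma}

\begin{proof}
We have $|g'(z)|^2\lesssim\delta(z)^{-4}\int_{|w-z|<(1-|z|)/2}|g(w)|^2dA(w)$. On the disc of integration, $P_\nu$ and $\delta$ are comparable to their values at $z$. Fubini's theorem then gives the forward implication.

For the converse, the Cauchy--Schwarz inequality gives
\begin{equation}\label{ray}
|g(r\zeta)-g(0)|^2\leqslant2(1-r)^{-1/2}\int_0^r|g'(t\zeta)|^2(1-t)^{3/2}dt .
\end{equation}
Put $I(\rho)=\int_\T|g'(\rho\xi)|^2P_\nu(\rho\xi)\,d\sigma(\xi)$, and let $t\leqslant r<1$. By subharmonicity,
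\[
|g'(t\zeta)|^2\leqslant\int_\T P(\sqrt t\,\zeta,\xi)\,|g'(\sqrt t\,\xi)|^2d\sigma(\xi).
\]
Multiply by $P_\nu(r\zeta)$ and integrate in $\zeta$. The semigroup property of the Poisson kernel gives
\[
\int_\T|g'(t\zeta)|^2P_\nu(r\zeta)\,d\sigma(\zeta)\leqslant\int_\T|g'(\sqrt t\,\xi)|^2P_\nu(r\sqrt t\,\xi)\,d\sigma(\xi)\lesssim I(\sqrt t).
\]
The last step is Harnack's inequality, since $1-\sqrt t\leqslant1-r\sqrt t\leqslant3(1-\sqrt t)$. Combining this with \eqref{ray}, we obtain
\begin{align*}
\int_\D|g-g(0)|^2P_\nu\,\delta^sdA&\lesssim\int_0^1I(\sqrt t)(1-t)^{3/2}\int_t^1(1-r)^{s-1/2}dr\,dt\\
&\lesssim\int_0^1I(\sqrt t)(1-t)^{s+2}dt=\int_\D|g'|^2P_\nu\,\delta^{s+2}dA .
\end{align*}
As $P_\nu$ is integrable on $\D$, the proof is complete.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
If $\mu_j=0$ for all $j\geqslant2$, then $\Hm=D(\mu_1)$, and the assertion is Shimorin's theorem \cite{Shimorin}. So assume that $\mu_l\neq0$ for some $l\geqslant2$, and define
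\[
\omega=\sum_{j=1}^{m-1}\delta^{1-j}P_{\mu_j}.
\]
The ratios $\delta(z)/\delta(w)$ and, for $\nu\neq0$, $P_\nu(z)/P_\nu(w)$ are at most $4/\varrho(z,w)$. Hence $\omega$ is tempered with $\gamma=m-1$, and we may take $N=m$.

Applying Lemma \ref{LP} repeatedly, we see that the $j$-th integral in $\|f\|_{\pmb\mu}^2$ is finite if and only if
\[
\int_\D|f^{(N)}|^2\,\delta^{2N}\,\delta^{1-j}P_{\mu_j}\,d\tau<\infty .
\]
Since $\mu_l\neq0$, finiteness of the $l$-th integral already implies that $f\in H^2$; see \cite[Corollary 2.5]{GGR}. Therefore $\Hm=\Dw$.

The inequality $P(z,\zeta)\geqslant\delta(z)/4$ gives $\omega\geqslant\mu_l(\T)\delta^{2-l}/4\geqslant\mu_l(\T)/4$. Thus $1/\omega$ is bounded. For $s\leqslant r$, Proposition \ref{diag} now yields
\[
K_\omega(r\zeta,r\zeta)\lesssim K_\omega(s\zeta,s\zeta)+\log\frac{1-s}{1-r}\lesssim\Big(\frac{1-s}{1-r}\Big)^{1/2}K_\omega(s\zeta,s\zeta).
\]
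So Theorem \ref{criterion}(i) applies, and $\Hm=\mathcal H(k)$ for a complete Pick kernel $k$. The assertion about $T$ follows from \cite[Theorem 1.2]{GGR}.
\end{proof}

\section{Invariant subspaces and interpolation}\label{sec5}

We quote three results, valid for any complete Pick kernel $k$.
\begin{itemize}
\item[(P1)] If $\big[(I-W_iW_j^*)k(z_i,z_j)\big]\geqslant0$, then some contractive matrix multiplier of $\mathcal H(k)$ takes the value $W_i$ at $z_i$ for every $i$ \cite{AM}.
\item[(P2)] Each $f$ in the unit ball of $\mathcal H(k)$ equals $\varphi/(1-\psi)$, where $\varphi$ and $\psi$ are contractive multipliers and $\psi(0)=0$ \cite{AHMR1}.
\item[(P3)] A sequence is interpolating for the multiplier algebra of $\mathcal H(k)$ if and only if it satisfies the two conditions in Theorem \ref{cons}(iv), with the kernel and norm of $\mathcal H(k)$ \cite{AHMR2}.
\end{itemize}
We also use that $M_z$ is a bounded $m$-isometry on $\Hm$ and that the polynomials are dense in $\Hm$ \cite[Section 4]{GGR}.

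\begin{proof}[\textbf{Proof of Theorem \ref{cons}}]
Let $k=1/(1-u)$ and $(b_j)$ be obtained from Theorem \ref{criterion}(i), as in the proof of Theorem \ref{main}. There is a constant $C_1$ with $C_1^{-1}K\preceq k\preceq C_1K$. The two norms have the same multipliers. In (i) and (ii) we use the norm of $\mathcal H(k)$.

(i) We follow McCullough and Trent \cite{MT}. Their theorem concerns subspaces invariant under all multipliers, and the regularity of the $b_j$ allows us to assume invariance under $M_z$ only.

The powers of an $m$-isometry grow polynomially, so $M_z$ has spectral radius at most one. Each $b_j$ is holomorphic near $\overline\D$. Hence its Taylor series in $M_z$ converges in operator norm to $M_{b_j}$.

Let $\mathcal W\subseteq\mathcal H(k)\otimes\mathcal E$ be closed and $M_z$-invariant. Denote its orthogonal projection by $\Pi$ and its operator valued kernel by $K_{\mathcal W}$. Then $\mathcal W$ is invariant under every $S_j=M_{b_j}\otimes I$. The identity $(1-u)k=1$ shows that $\sum_jS_jS_j^*\leqslant I$. So $\sum_jS_j\Pi S_j^*$ is a positive contraction with range in $\mathcal W$, and therefore it is at most $\Pi$.

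Testing this inequality on kernel functions shows that $(1-u)K_{\mathcal W}$ is positive semi-definite. Factor it as $\Theta(z)\Theta(w)^*$, with $\Theta(z):\ell^2\to\mathcal E$. Then $K_{\mathcal W}(z,w)=k(z,w)\Theta(z)\Theta(w)^*$. This says that $\Theta$ is a multiplier with $M_\Theta M_\Theta^*=\Pi$, so the range of $M_\Theta$ is $\mathcal W$.

(ii) After scaling $f$, apply (P2). Suppose that $g$ is orthogonal to $(1-\psi)\mathcal H(k)$. Then $M_\psi^*g=g$, and since $M_\psi$ is a contraction, $M_\psi g=g$. As $\psi(0)=0$, this forces $g=0$. Thus $(1-\psi)\mathcal H(k)$ is dense. By the density of the polynomials, $1-\psi$ is cyclic for $M_z$.

(iii) The hypothesis and the Schur product theorem give
\[
\big[W_iW_j^*k(z_i,z_j)\big]\leqslant C_1\big[W_iW_j^*K(z_i,z_j)\big]\leqslant C_1\big[K(z_i,z_j)I\big]\leqslant C_1^2\big[k(z_i,z_j)I\big].
\]
By (P1), there is an interpolating multiplier of norm at most $C_1$ on $\mathcal H(k)$. Its norm with respect to $\|\cdot\|_{\pmb\mu}$ is at most $C_1^2$.

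(iv) By (P3), it suffices to check that the two conditions are unaffected by an equivalent change of norm. This is clear for the first condition. For the second it follows from the identity
\[
1-\frac{|K(z,w)|^2}{K(z,z)K(w,w)}=\frac{\sup\{|f(z)|^2:\|f\|_{\pmb\mu}\leqslant1,\ f(w)=0\}}{\sup\{|f(z)|^2:\|f\|_{\pmb\mu}\leqslant1\}} .\qedhere
\]
\end{proof}

\end{document}
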